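\documentclass[12pt,onecolumn]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dsum}{d_{\text{sum}}}
\newcommand{\defeq}{\triangleq}
\newcommand{\cond}{\,\vert\,}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}

\begin{document}
\sloppy

\title{The DoF Cost of Distributed Transmitters in MIMO Interference Channels with Outdated CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the $K$-user MIMO interference channel (IC), with $M$ antennas per transmitter and $N$ per receiver, when the channel state information at the transmitters (CSIT) is completely outdated. Cooperating transmitters would achieve the Maddah-Ali--Tse sum degrees of freedom (DoF) $KN/(1+\frac12+\cdots+\frac1K)$. Two distributed transmitters with enough antennas achieve this value too, and whether three or more can do so has been open. We show that they cannot. For every $K\geq 3$, every $M$ and arbitrary codes, the sum DoF is at most $KN/(1+\frac12+\cdots+\frac1K+\frac1{60})$. For three users and $M\geq 3N$ we also give a scheme that exceeds the best known sum DoF $3N/2$. The optimal three-user sum DoF lies between $108N/67$ and $60N/37$, two values that differ by about $0.6\%$. The scheme overloads the channel and then resolves the interference with side information that each transmitter can compute alone. The converse extracts from the interference a decodable layer that splits into one part per transmitter. As a consequence, a three-user network with partial message sharing achieves the broadcast DoF if and only if every two messages are held by a common transmitter.
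\end{abstract}

\section{Introduction}

In a fast fading network, channel state feedback often reaches the transmitters after the channel has changed. Such outdated CSIT is still valuable in a broadcast channel (BC). The transmitter can rebuild the signals that the receivers have overheard and combine them into symbols that serve several users at once. With $K$ receivers of $N$ antennas each and at least $KN$ transmit antennas, the optimal sum DoF is
\begin{align}\label{eq:bc}
\frac{KN}{\sigma_K}, \qquad \text{where}\quad \sigma_K\defeq 1+\frac12+\cdots+\frac1K
\end{align}
\cite{MAT,VVbc}, compared with $N$ when there is no CSIT.

We study the setting in which each receiver has its own transmitter and the transmitters do not share messages, as with base stations that exchange no user data. An overheard signal is now a mixture of several messages, and no single transmitter can rebuild it. For two users this costs nothing: with $M\geq 2N$ the IC achieves the value $4N/3$ given by \eqref{eq:bc} \cite{VVic,GMK}. For three users and $M\geq 3N$, the best known schemes achieve $3N/2$ \cite{TAVmiso,HCmiso,HCmimo}, and the best known upper bound is the cooperative value $18N/11$. This leaves a basic question. Can distributed transmitters achieve \eqref{eq:bc} for $K\geq 3$ if they are given enough antennas?

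In this work we answer the question in the negative for every $K\geq 3$. We prove that the denominator in \eqref{eq:bc} increases by at least $1/60$, whatever the numbers of antennas, and with no linearity assumption on the code. To our knowledge, no upper bound below \eqref{eq:bc} was previously known for large $M$, even for linear schemes.

For three users we also show that the loss is much smaller than the known schemes suggest. Delivering $108N$ symbols takes $66$ slots in the BC and $72$ slots with the known IC schemes. Our scheme takes $67$ slots, and our converse shows that $66.6$ are necessary. We do not determine the exact optimum between these last two numbers. The scheme first \emph{overloads} the channel, with all transmitters sending $3N$ symbols per slot. It then exploits the fact that a receiver needs only the \emph{sum} of its two interference terms. No transmitter knows this sum, but we arrange for the receiver to obtain it from what it overhears while the two terms are delivered to the other users.

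Maleki, Jafar and Shamai \cite{MJS} first showed that outdated CSIT can help distributed transmitters, and their single-antenna scheme was improved in \cite{AGK}. Multi-antenna ICs with $K$ users were studied in \cite{GMK,TAVmiso,TAVdelay,HCmiso,HCmimo}, and a sum DoF growing like $\sqrt K$ was obtained in \cite{CSG}. The known bounds are compared in \cite{TAVdelay}, which identifies the case $K>2$ as open. Our scheme uses several known ingredients. Its first phase, together with the cross terms that this phase generates, is the overloaded transmission of Chen, Yang, \"Ozg\"ur and Goldsmith \cite{CYOG}, who multicast these terms individually over a parallel link. Its third phase uses the partial interference nulling of \cite{MJS,AGK}. Its last two phases are the order-2 delivery of \cite{MAT}, in the distributed form of \cite{AGK,HCmiso}. The new step is the way in which the sum is delivered.

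On the converse side, the closest work is that of Lashgari, Avestimehr and Suh \cite{LAS}. For single-antenna nodes and linear schemes, they bounded the DoF of the X channel and of the three-user IC by examining the slots in which a receiver can already recover both interfering signals. Our Lemma~\ref{lm:layer} is an entropy counterpart of their argument, valid for arbitrary codes and any number of interferers. Its proof combines the collision estimate behind the aligned image sets of Davoodi and Jafar \cite{DJ} with a choice of scale familiar from projection theorems in fractal geometry \cite{FH,LS}. We also use the statistical equivalence of the receivers, as in \cite{VVic}. Applied directly, these tools only reproduce \eqref{eq:bc}. The strict loss comes from a new inequality, Proposition~\ref{pro:pair}, obtained by bounding the joint entropy of three interference signals from both sides.

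The paper proceeds as follows. Section~\ref{sec:system} gives the model, and Section~\ref{sec:example} explains the idea of the scheme in the simplest case. The results are stated in Section~\ref{sec:main}. Sections~\ref{sec:ach} and~\ref{sec:conv} contain the achievability and converse proofs for three users. The appendices prove a projection lemma, the $K$-user converse, and the result on message sharing.

We write $[K]=\{1,\ldots,K\}$, and $\|\cdot\|$ for the Euclidean or Frobenius norm. The floor $\lfloor\cdot\rfloor$ of a complex vector is taken separately on the real and imaginary part of each entry. Entropy and differential entropy are written $H(\cdot)$ and $h(\cdot)$, and $\log$ is the binary logarithm.

\section{System model}\label{sec:system}

There are $K$ transmitters with $M$ antennas each and $K$ receivers with $N$ antennas each. In slot $t$, receiver~$j$ observes
\begin{align}\label{eq:model}
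\bs y_j[t]=\sum_{k=1}^K \bs H_{jk}[t]\,\bs x_k[t]+\bs z_j[t],\qquad j\in[K].
\end{align}
The entries of the $N\times M$ matrices $\bs H_{jk}[t]$ and of the noise vectors $\bs z_j[t]$ are $\mathcal{CN}(0,1)$ and independent across antennas, links and slots. Let $\Omega^t$ be the collection of all channel matrices up to slot $t$.

The messages $W_1,\ldots,W_K$ are independent and uniform, with rates $R_1,\ldots,R_K$. In a code of length $n$, the input $\bs x_k[t]$ is an arbitrary measurable function of $(W_k,\Omega^{t-1})$, subject to $\frac1n\sum_t\EE\|\bs x_k[t]\|^2\leq P$. Thus every transmitter knows all past channel matrices and nothing about the current ones. Receiver~$j$ decodes $W_j$ from $(\bs y_j^n,\Omega^n)$. A rate tuple is achievable if the average error probability can be made to vanish as $n\to\infty$.

A DoF tuple $(d_1,\ldots,d_K)$ is achievable if there are achievable rates with $R_k/\log P\to d_k$ as $P\to\infty$. The sum DoF $\dsum$ is the supremum of $d_1+\cdots+d_K$ over such tuples.

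If the transmitters cooperate, \eqref{eq:model} becomes a BC with delayed CSIT. Every achievable tuple of that BC satisfies
\begin{align}\label{eq:perm}
\sum_{k=1}^K \frac{d_{\pi(k)}}{k}\leq N \qquad\text{for every permutation $\pi$ of $[K]$}
\end{align}
\cite{MAT,VVbc}. Averaging over $\pi$ gives $\dsum\leq KN/\sigma_K$.

\section{Example of the overload-and-resolve scheme}\label{sec:example}

We illustrate the scheme for $K=3$, $M=3$ and $N=1$, ignoring noise. The complete proof is in Section~\ref{sec:ach}.

\subsubsection{Overloading the channel}
For $12$ slots, every transmitter sends three fresh symbols per slot, which makes $108$ symbols in all. Let $\bs s_{jk}\in\CC^{12}$ be the contribution of transmitter~$k$ at receiver~$j$. Receiver~3, for instance, observes $\bs s_{31}+\bs s_{32}+\bs s_{33}$. It can decode once it learns the interference $\bs s_{31}+\bs s_{32}$ and the two further views $\bs s_{13},\bs s_{23}$ of its own symbols.

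The remaining work therefore splits into three tasks of the same form, one for each receiver. In the task of receiver~3, transmitter~1 holds $\bs a=\bs s_{31}$ and transmitter~2 holds $\bs b=\bs s_{32}$. Receivers 1, 2 and 3 want $\bs a$, $\bs b$ and $\bs a+\bs b$, respectively.

\subsubsection{Resolving the interference}
A symbol that is wanted by two receivers can be delivered in $5/6$ of a slot on average \cite{MAT,HCmiso}. Sending $\bs a$ to receivers 1 and 3, and $\bs b$ to receivers 2 and 3, thus takes $20$ slots per task. The total is $72$ slots, which gives the known sum DoF $3/2$.

This tells receiver~3 twice as much as it needs. Suppose instead that, while receivers 1 and 2 are being served, receiver~3 overhears $fa_1+gb_2$. When the coefficients $f$ and $g$ have been fed back, transmitter~1 can form $fa_1-ga_2$ and transmitter~2 can form $gb_2-fb_1$. Each of these symbols is useful to the receiver of the transmitter that formed it. Each is also useful to receiver~3, because
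\begin{align*}
(fa_1+gb_2)-(fa_1-ga_2)&=g\,(a_2+b_2),\\
(fa_1+gb_2)-(gb_2-fb_1)&=f\,(a_1+b_1).
\end{align*}
One overheard mixture is used twice, and nobody has to rebuild it. This idea reduces the cost of a task from $20$ to $55/3$ slots, so the $108$ symbols are delivered in $12+55=67$ slots.

\section{Main results}\label{sec:main}

We state the results for three users first and then for any number of users.

\subsection{Three-user case}

\begin{theorem}\label{thm:three}
For the three-user MIMO IC with delayed CSIT and any $M$ and $N$, every achievable DoF tuple satisfies
\begin{align}\label{eq:region}
d_k+\frac{17}{40}\,(d_i+d_j)\leq N,\qquad \{i,j,k\}=\{1,2,3\}.
\end{align}
If $M\geq 3N$, then
\begin{align}\label{eq:window}
\frac{108}{67}\,N\;\leq\;\dsum\;\leq\;\frac{60}{37}\,N .
\end{align}
\end{theorem}
\begin{proof}
The lower bound is proved in Section~\ref{sec:ach}, and \eqref{eq:region} in Section~\ref{sec:conv}. Adding the three inequalities \eqref{eq:region} gives the upper bound in \eqref{eq:window}.
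\end{proof}

The theorem narrows the range of $\dsum/N$ from $[1.5,\,1.637]$ to $[1.611,\,1.622]$. In particular, neither of the previously known bounds is tight. Our scheme uses the delayed state of all links, whereas the $3N/2$ schemes of \cite{TAVmiso,HCmiso} need only local delayed CSIT. The upper bound holds under either assumption.

The proof of \eqref{eq:region} also determines how much message sharing is needed to recover the broadcast performance.

\begin{corollary}[Message sharing]\label{cor:share}
Consider three $N$-antenna receivers served by any finite number of transmitters with $M\geq 3N$ antennas each, under the fading and CSIT assumptions of Section~\ref{sec:system}. Let each transmitter hold a subset of $\{W_1,W_2,W_3\}$. If every two messages are held by a common transmitter, then $\dsum=18N/11$. Otherwise $\dsum\leq 119N/73<18N/11$.
\end{corollary}
\begin{proof}
See Appendix~\ref{app:share}.
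\end{proof}

\subsection{$K$-user case}

\begin{theorem}\label{thm:K}
For the $K$-user MIMO IC with delayed CSIT, $K\geq 3$, and any $M$ and $N$,
\begin{align}\label{eq:K}
\dsum\leq\frac{KN}{\sigma_K+\frac1{60}} .
\end{align}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:K}.
\end{proof}

The quantity $KN/\dsum$ is the number of slots needed per $N$ symbols delivered to each user. By Theorem~\ref{thm:K}, distributing the transmitters adds an amount to it that does not vanish as $K$ or $M$ grows. The case $K=1$ is trivial, and $\dsum=4N/3$ for $K=2$ and $M\geq 2N$ \cite{VVic,GMK}. We therefore have the following answer to the question in the introduction.

\begin{corollary}[Necessity of cooperation]
There is a number $M$ of transmit antennas for which the $K$-user IC with delayed CSIT achieves the broadcast sum DoF $KN/\sigma_K$ if and only if $K\leq 2$.
\end{corollary}

\section{Achievability for the three-user MIMO IC}\label{sec:ach}

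The scheme delivers $36N$ symbols to each user in $67$ slots, as summarized in Table~\ref{tab:scheme}. We describe it without noise and treat noise and power at the end. The following conventions are used.

a) User indices are taken modulo 3. A \emph{block} is a vector in $\CC^N$. A transmitter sends $m\leq 3$ blocks in a slot by placing them on its first $mN$ antennas. Transmitters that are not mentioned are silent.

b) A vector is \emph{local} to a transmitter if it is a linear function of that transmitter's symbols, with coefficients determined by past channel matrices. Only local vectors are sent.

c) Some blocks will be marked as \emph{overheard}. Such a block is local to some transmitter~$i$ and known to some receiver $j\neq i$. Phase~5 delivers every overheard block to all three receivers.

d) If a square matrix is formed by appending independent Gaussian rows to a (possibly empty) matrix of full row rank, it is invertible almost surely. All rank statements below hold almost surely for this reason.

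\begin{table}
\caption{Summary of the scheme. Phases 2--4 are run once for each of the three tasks.}
\label{tab:scheme}
\begin{center}
\begin{tabular}{|c|l|c|c|}
\hline
phase & what is sent & active transmitters per slot & slots\\
\hline
1 & fresh symbols & 3 & $12$\\
2 & $\bs a'$ and $\bs b''$ & 2 & $3\times 3$\\
3 & $\bs p$ and $\bs q$ & 2 & $3\times 4$\\
4 & $\bs m_i$, then $\bs m_j$ & 1 & $3\times 6$\\
5 & overheard blocks & 3 & $16$\\
\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Phase 1: overloading}

In each of $12$ slots, each transmitter sends three fresh blocks. Let $\bs s_{jk}\in\CC^{12N}$ stack the vectors $\bs H_{jk}[t]\bs x_k[t]$ over these slots. The triple $(\bs s_{1k},\bs s_{2k},\bs s_{3k})$ determines the $36N$ symbols of user~$k$, since in each slot it is their image under a $3N\times 3N$ Gaussian matrix.

For $k\in[3]$, put $i=k+1$, $j=k+2$, $\bs a=\bs s_{ki}$ and $\bs b=\bs s_{kj}$. These vectors are local to transmitters $i$ and $j$, respectively. \emph{Task $k$} is to deliver $\bs a$ to receiver~$i$, $\bs b$ to receiver~$j$, and $\bs a+\bs b$ to receiver~$k$.

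The three tasks suffice. Receiver~$k$ obtains $\bs s_{kk}$ by subtracting the result of task~$k$ from its observation, and it obtains $\bs s_{ik}$ and $\bs s_{jk}$ from tasks $i$ and $j$.

We now describe Phases 2--4 for task~$k$. Split $\bs a=(\bs a',\bs a'')$ and $\bs b=(\bs b',\bs b'')$ into halves of six blocks.

\subsection{Phase 2: sending opposite halves}

In each of three slots, transmitter~$i$ sends the next two blocks of $\bs a'$ and transmitter~$j$ sends the next two blocks of $\bs b''$. Receiver $\ell\in[3]$ observes
\begin{align}\label{eq:ph2}
\bs r_\ell=\bs A_\ell\,\bs a'+\bs B_\ell\,\bs b''\in\CC^{3N},
\end{align}
where $\bs A_\ell$ and $\bs B_\ell$ are block diagonal with three independent $N\times 2N$ Gaussian blocks. For $\ell\neq\ell'$, the $6N\times 6N$ matrices
\begin{align}\label{eq:inv}
\mat{\bs A_\ell\\ \bs A_{\ell'}}\quad\text{and}\quad\mat{\bs B_\ell\\ \bs B_{\ell'}}\quad\text{are invertible.}
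\end{align}
Define $\bs p\defeq\bs A_j\bs a'$ and $\bs q\defeq\bs B_i\bs b''$. Each consists of three blocks, and they are local to transmitters $i$ and $j$, respectively.

\subsection{Phase 3: sending the cross terms}

In each of four slots, transmitter~$i$ sends $\bs p$ and transmitter~$j$ sends $\bs q$. Receiver~$\ell$ observes
\begin{align}\label{eq:ph3}
\bs w_\ell=\bs E_\ell\,\bs p+\bs F_\ell\,\bs q\in\CC^{4N},
\end{align}
where the $4N\times 3N$ matrices $\bs E_\ell,\bs F_\ell$ have independent Gaussian entries.

Choose $N\times 4N$ matrices $\bs U_E,\bs U_F$ of rank $N$, as functions of $(\bs E_k,\bs F_k)$, such that $\bs U_E\bs E_k=\bs 0$ and $\bs U_F\bs F_k=\bs 0$. The blocks
\begin{align}
\bs o_i\defeq\bs U_F\bs E_k\,\bs p=\bs U_F\bs w_k,\qquad
\bs o_j\defeq\bs U_E\bs F_k\,\bs q=\bs U_E\bs w_k
\end{align}
are local to transmitters $i$ and $j$, respectively, and both are known to receiver~$k$. We mark them as overheard.

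The matrix $[\bs E_k\ \bs F_k]$ has rank $4N$, so $\bs U_F\bs E_k$ and $\bs U_E\bs F_k$ both have rank $N$. Hence $(\bs o_i,\bs o_j)$ gives $2N$ independent equations in the $6N$ unknowns $(\bs p,\bs q)$. Each of $\bs w_i$ and $\bs w_j$ gives $4N$ further equations with independent Gaussian coefficients. Thus, after Phase~5, receivers $i$ and $j$ both know $(\bs p,\bs q)$.

\subsection{Phase 4: sending local combinations}

Let $\bs E_k^{+}$ and $\bs F_k^{+}$ be the Moore--Penrose left inverses of $\bs E_k$ and $\bs F_k$. Define
\begin{align}\label{eq:m}
\bs m_i\defeq\mat{\bs A_k\bs a'-\bs B_k\bs a''\\ \bs F_k^{+}\bs E_k\,\bs p-\bs B_i\bs a''},\qquad
\bs m_j\defeq\mat{\bs B_k\bs b''-\bs A_k\bs b'\\ \bs E_k^{+}\bs F_k\,\bs q-\bs A_j\bs b'} .
\end{align}
Each consists of six blocks. The first is local to transmitter~$i$ and the second to transmitter~$j$.

Transmitter~$i$ sends $\bs m_i$ in three slots, two blocks at a time. In each slot we mark the block observed by receiver~$j$ as overheard. This block and a receiver's own observation form an invertible $2N\times 2N$ system at receivers $i$ and $k$. Thus, after Phase~5, receivers $i$ and $k$ know $\bs m_i$.

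In three more slots transmitter~$j$ sends $\bs m_j$ in the same way, and we mark the blocks observed by receiver~$i$ as overheard. After Phase~5, receivers $j$ and $k$ know $\bs m_j$.

\subsection{Phase 5: delivering the overheard blocks}

This phase is shared by the three tasks. Let $\{i,j,k\}=\{1,2,3\}$ in any order. Exactly four overheard blocks are local to transmitter~$i$ and marked at receiver~$j$: one from Phase~3 of task~$j$, and three from Phase~4 of task~$k$.

For each $e\in\{1,2\}$, form four triples, each containing for every $i$ one block that is local to transmitter~$i$ and marked at receiver~$i+e$. The eight triples are chosen to cover all $24$ overheard blocks. For each triple, the three transmitters send their blocks simultaneously in two consecutive slots. Every receiver knows one block of the triple. It cancels that block and solves a $2N\times 2N$ Gaussian system for the other two. This takes $16$ slots.

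\subsection{Decoding and DoF}

We return to task~$k$, with $i=k+1$ and $j=k+2$.

Receiver~$i$ knows $\bs p$, $\bs q$ and $\bs m_i$. It has $\bs r_i-\bs q=\bs A_i\bs a'$ and $\bs p=\bs A_j\bs a'$, so it recovers $\bs a'$ by \eqref{eq:inv}. From $\bs m_i$ it then obtains $\bs B_k\bs a''$ and $\bs B_i\bs a''$, and hence $\bs a''$.

Receiver~$j$ knows $\bs p$, $\bs q$ and $\bs m_j$. It has $\bs r_j-\bs p=\bs B_j\bs b''$ and $\bs q=\bs B_i\bs b''$, so it recovers $\bs b''$. From $\bs m_j$ it then obtains $\bs A_k\bs b'$ and $\bs A_j\bs b'$, and hence $\bs b'$.

Receiver~$k$ knows $\bs m_i$ and $\bs m_j$. By \eqref{eq:ph2}, \eqref{eq:ph3} and \eqref{eq:m},
\begin{align*}
\mat{\bs r_k\\ \bs F_k^{+}\bs w_k}-\bs m_i=\mat{\bs B_k\\ \bs B_i}(\bs a''+\bs b''),\qquad
\mat{\bs r_k\\ \bs E_k^{+}\bs w_k}-\bs m_j=\mat{\bs A_k\\ \bs A_j}(\bs a'+\bs b').
\end{align*}
By \eqref{eq:inv} it recovers $\bs a+\bs b$. All three tasks are therefore complete after $12+3(3+4+6)+16=67$ slots.

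It remains to include noise and power. Let the symbols be independent $\mathcal{CN}(0,P)$. In slot $t$, transmitter~$k$ applies to its symbols a matrix $\bs V_k[t]$ that depends only on $\Omega^{t-1}$. We divide all three inputs by $1+\max_k\|\bs V_k[t]\|$. This enforces the power constraint, and the receivers can undo the scaling.

The linear decoding above then gives each receiver its $36N$ symbols, free of interference, plus noise. Given the channel matrices, this noise is Gaussian with a covariance $\bs\Sigma$ that is almost surely finite and does not depend on $P$. Coding over independent repetitions of the scheme achieves, for each user, a rate of at least
\[
\frac1{67}\,\EE\log\det\bigl(\bs I+P(\bs I+\bs\Sigma)^{-1}\bigr).
\]
By Fatou's lemma this is at least $\frac{36N}{67}\log P-o(\log P)$, which proves the lower bound in \eqref{eq:window}.

\section{Converse for the three-user MIMO IC}\label{sec:conv}

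The proof has three ingredients: a quantized version of the channel, a decodable layer of the interference, and the symmetry between receivers. We develop them for any $K\geq 3$, since they are used again in Appendix~\ref{app:K}.

Fix $P\geq 4$ and an achievable rate tuple. Take a code whose length $n$ is so large that Fano's inequality gives $H(W_j\cond\bs y_j^n,\Omega^n)\leq n$ for all $j$. We write $A\lesssim B$ if $A\leq B+c\,n\log\log P$ for a constant $c$ that depends only on $K,M,N$. \emph{In this section and in Appendices~\ref{app:K} and~\ref{app:share}, every entropy and mutual information is conditioned on $\Omega^n$, and we omit this conditioning.}

\subsection{Quantized signals}

For $j,k\in[K]$ and $\Sc\subseteq[K]$, let
\begin{align}
\bar{\bs x}_k[t]\defeq\lfloor\bs x_k[t]\rfloor,\qquad
u_{jk}[t]\defeq\lfloor\bs H_{jk}[t]\,\bar{\bs x}_k[t]\rfloor,\qquad
v_{j,\Sc}[t]\defeq\sum_{k\in\Sc}u_{jk}[t].
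\end{align}
A symbol without a time index stands for the whole sequence of length $n$, and a superscript $t-1$ for its first $t-1$ terms. Given $\Omega^n$, the sequence $u_{jk}$ is a function of $W_k$ alone. Consequently,
\begin{align}\label{eq:peel}
I(W_k;v_{j,\Sc})=H(v_{j,\Sc})-H(v_{j,\Sc\setminus\{k\}})\qquad\text{for } k\in\Sc .
\end{align}
We will use the standard bound
\begin{align}\label{eq:maxent}
H(U)\leq\tfrac12\log\bigl(2\pi e(\EE U^2+\tfrac1{12})\bigr)
\end{align}
for an integer-valued $U$. It also shows that all discrete entropies below are finite.

\begin{lemma}[Decodability]\label{lm:fano}
For every $j$ and every $\Sc$ containing $j$,
\begin{align}
nR_j&\lesssim I(W_j;v_{j,\Sc}),\label{eq:fano}\\
nR_j+H(v_{j,[K]\setminus\{j\}})&\lesssim nN\log P.\label{eq:room}
\end{align}
\end{lemma}
\begin{proof}
Let $\xi[t]=\bs y_j[t]-v_{j,[K]}[t]$. It is the sum of $\bs z_j[t]$, the terms $\bs H_{jk}[t](\bs x_k[t]-\bar{\bs x}_k[t])$, and $K$ rounding errors, so $\EE\|\xi[t]\|^2$ is bounded by a constant. Since $v_{j,[K]}$ is a function of the messages,
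\begin{align*}
H(W_j\cond v_{j,[K]})
&=H(W_j\cond v_{j,[K]},\xi)+I(W_j;\xi\cond v_{j,[K]})\\
&\leq n+I(W_1,\ldots,W_K;\xi)= n+h(\xi)-h(\bs z_j^n)\lesssim 0 .
\end{align*}
The messages outside $\Sc$ are independent of $(W_j,v_{j,\Sc})$, and together with $v_{j,\Sc}$ they determine $v_{j,[K]}$. Hence $H(W_j\cond v_{j,\Sc})\leq H(W_j\cond v_{j,[K]})\lesssim 0$, which is \eqref{eq:fano}.

The power constraint, \eqref{eq:maxent} and concavity give $H(v_{j,[K]})\lesssim nN\log P$. Combining this with \eqref{eq:peel} and \eqref{eq:fano} for $\Sc=[K]$ gives \eqref{eq:room}.
\end{proof}

\subsection{The decodable layer}

The next lemma says that in each slot the inputs split into a coarse part and a fine part. The receiver can decode the coarse part, and the fine part fills its antennas completely.

\begin{lemma}[Projection]\label{lm:proj}
There are numbers $\epsilon_1,\ldots,\epsilon_n\geq0$ with $\sum_t\epsilon_t\lesssim 0$ and the following property. Fix a slot $t$, a receiver $j$ and a nonempty set $\Sc\subseteq[K]$. Let $Z$ be a function of the messages and of the channel matrices other than $\bs H_{jk}[t]$, $k\in\Sc$. Then there is a random level $L\in\{0,\ldots,r\}$, where $r=\lceil\frac12\log P\rceil$, such that
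\[
V\defeq\bigl(L,\ (\lfloor 2^{-L}\bar{\bs x}_k[t]\rfloor)_{k\in\Sc}\bigr)
\]
satisfies
\begin{align}
H(V\cond Z)+2N\,\EE L&\leq H(v_{j,\Sc}[t]\cond Z)+\epsilon_t,\label{eq:projA}\\
H(v_{j',\Sc'}[t]\cond V)&\leq 2N\,\EE L+\epsilon_t\qquad\text{for all } j'\in[K],\ \Sc'\subseteq\Sc.\label{eq:projB}
\end{align}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:proj}.
\end{proof}

Adding \eqref{eq:projA} and \eqref{eq:projB} gives
\begin{align}\label{eq:projC}
H(V\cond Z)+H(v_{j',\Sc'}[t]\cond V)\leq H(v_{j,\Sc}[t]\cond Z)+2\epsilon_t .
\end{align}
The left side is at least $H(V,v_{j',\Sc'}[t]\cond Z)$. Therefore
\begin{align}
H(v_{j',\Sc'}[t]\cond Z)&\leq H(v_{j,\Sc}[t]\cond Z)+2\epsilon_t,\label{eq:mono}\\
H(V\cond v_{j,\Sc}[t],Z)&\leq 2\epsilon_t,\label{eq:dec}
\end{align}
where \eqref{eq:dec} uses the choice $(j',\Sc')=(j,\Sc)$.

\begin{lemma}[Decodable layer]\label{lm:layer}
Fix a receiver $j$ and a nonempty set $\Sc\subseteq[K]$. There are discrete random variables $G=(G_k)_{k\in\Sc}$ such that
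\begin{align}
H(G_k\cond W_k)&\lesssim 0\qquad\text{for all }k\in\Sc,\label{eq:G1}\\
H(G\cond v_{j,\Sc})&\lesssim 0,\label{eq:G2}\\
H(v_{j',\Sc}\cond G)&\lesssim H(v_{j,\Sc})\qquad\text{for all }j'\in[K],\label{eq:G3}\\
H(G)&\lesssim\sum_{k\in\Sc}\bigl(H(v_{j,\Sc})-H(v_{j,\Sc\setminus\{k\}})\bigr).\label{eq:G4}
\end{align}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lm:proj} in each slot $t$ with $Z=v_{j,\Sc}^{t-1}$, and call the resulting variables $L_t$ and $V_t$. Put
\[
G_k\defeq\bigl(L_t,\ \lfloor 2^{-L_t}\bar{\bs x}_k[t]\rfloor\bigr)_{t=1}^n ,
\]
so that $G$ is equivalent to $(V_1,\ldots,V_n)$.

Given $W_k$, only the levels in $G_k$ are unknown. Thus $H(G_k\cond W_k)\leq n\log(r+1)$, which gives \eqref{eq:G1}. Summing \eqref{eq:dec} over $t$ gives \eqref{eq:G2}. Dropping the first term of \eqref{eq:projC}, taking $\Sc'=\Sc$ and summing over $t$ gives \eqref{eq:G3}. Finally, \eqref{eq:G2} and \eqref{eq:G1} imply
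\[
H(G_k)\lesssim I(G_k;v_{j,\Sc})\leq I(W_k;v_{j,\Sc})+H(G_k\cond W_k)\lesssim I(W_k;v_{j,\Sc}).
\]
Summing over $k$ and using \eqref{eq:peel} gives \eqref{eq:G4}.
\end{proof}

\subsection{Symmetry between receivers}

We now focus on transmitters 1 and 2. Let
\begin{align}
v\defeq v_{3,\{1,2\}}=u_{31}+u_{32},\qquad T\defeq(v,\,u_{21},\,u_{12}).
\end{align}
The triple $T$ is the interference that these two transmitters cause at receivers 3, 2 and 1.

\begin{lemma}[Symmetry]\label{lm:sym}
We have
\begin{align}
H(u_{31})&\gtrsim\tfrac12 nR_1, & H(u_{32})&\gtrsim\tfrac12 nR_2,\label{eq:half}\\
H(u_{21},u_{31})&\gtrsim\tfrac23 nR_1, & H(u_{12},u_{32})&\gtrsim\tfrac23 nR_2,\label{eq:twothird}
\end{align}
and
\begin{align}\label{eq:symT}
H(u_{11}\cond T)+H(u_{22}\cond T)\lesssim\tfrac23\,H(T).
\end{align}
\end{lemma}
\begin{proof}
Exchanging the matrices $\bs H_{jk}[t]$ and $\bs H_{j'k}[t]$ preserves the joint law of the messages and $\Omega^n$. It does not change any input up to slot $t$. It exchanges $u_{jk}[t]$ with $u_{j'k}[t]$ and fixes every other $u$ up to slot $t$. Hence $u_{jk}[t]$ and $u_{j'k}[t]$ have the same entropy given any function of those other variables. We call this the exchange property.

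By the exchange property,
\[
H(u_{11}\cond u_{31})\leq\sum_t H(u_{11}[t]\cond u_{31}^{t-1})=\sum_t H(u_{31}[t]\cond u_{31}^{t-1})=H(u_{31}).
\]
With \eqref{eq:fano} for $\Sc=\{1\}$, this gives $nR_1\lesssim H(u_{11})\leq 2H(u_{31})$.

Next let $F=(u_{21}^{t-1},u_{31}^{t-1})$. Then
\begin{align*}
2H(u_{11}[t]\cond u_{21}[t],u_{31}[t],F)
&\leq H(u_{11}[t]\cond F)+H(u_{11}[t]\cond u_{21}[t],F)\\
&=H(u_{21}[t]\cond F)+H(u_{31}[t]\cond u_{21}[t],F).
\end{align*}
Summing over $t$ gives $H(u_{11}\cond u_{21},u_{31})\leq\frac12H(u_{21},u_{31})$, and so $nR_1\lesssim\frac32H(u_{21},u_{31})$. Interchanging users 1 and 2 completes the proof of \eqref{eq:half} and \eqref{eq:twothird}.

For \eqref{eq:symT}, let $F=T^{t-1}$ and
\[
\alpha_t\defeq H(u_{11}[t]\cond T[t],F),\qquad \beta_t\defeq H(u_{22}[t]\cond T[t],F).
\]
Remove $u_{21}[t]$ from the conditioning in $\alpha_t$, and $u_{12}[t]$ from the conditioning in $\beta_t$. The exchange property then gives
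\begin{align}\label{eq:ab1}
\alpha_t\leq H(u_{21}[t]\cond u_{12}[t],v[t],F),\qquad
\beta_t\leq H(u_{12}[t]\cond u_{21}[t],v[t],F).
\end{align}
Alternatively, remove $v[t]$. The remaining conditioning $Z=(u_{21}[t],u_{12}[t],F)$ does not involve $\bs H_{31}[t]$ or $\bs H_{32}[t]$. So \eqref{eq:mono} applies with $j=3$ and $\Sc=\{1,2\}$, and
\begin{align}\label{eq:ab2}
\max\{\alpha_t,\beta_t\}\leq H(v[t]\cond u_{21}[t],u_{12}[t],F)+2\epsilon_t .
\end{align}
By the chain rule, the three entropies on the right of \eqref{eq:ab1} and \eqref{eq:ab2} add up to at most $H(T[t]\cond F)$. Therefore
\[
\tfrac32(\alpha_t+\beta_t)\leq H(T[t]\cond T^{t-1})+2\epsilon_t .
\]
Since $H(u_{11}\cond T)\leq\sum_t\alpha_t$ and $H(u_{22}\cond T)\leq\sum_t\beta_t$, summing over $t$ proves \eqref{eq:symT}.
\end{proof}

\subsection{The interference caused by two transmitters}

\begin{proposition}\label{pro:pair}
For any three distinct users $i,j,k\in[K]$,
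\begin{align}\label{eq:pair}
H(v_{k,\{i,j\}})\gtrsim\frac{17}{40}\,n(R_i+R_j).
\end{align}
\end{proposition}
\begin{proof}
By relabeling we may take $(i,j,k)=(1,2,3)$. Put $\rho=n(R_1+R_2)$. We bound $H(T)$ from below and from above.

\emph{Lower bound.} Given $W_1$, the triple $T$ is equivalent to $(u_{12},u_{32})$, which is independent of $W_1$. By \eqref{eq:fano} and \eqref{eq:twothird},
\[
H(T,u_{11})\geq I(W_1;u_{11})+H(T\cond W_1)\gtrsim nR_1+\tfrac23nR_2 .
\]
In the same way, $H(T,u_{22})\gtrsim nR_2+\frac23nR_1$. By \eqref{eq:symT}, $H(T,u_{11})+H(T,u_{22})\lesssim\frac83H(T)$. Hence $\frac53\rho\lesssim\frac83H(T)$, that is,
\begin{align}\label{eq:Tlow}
H(T)\gtrsim\tfrac58\,\rho .
\end{align}

\emph{Upper bound.} Let $G=(G_1,G_2)$ be given by Lemma~\ref{lm:layer} for receiver~3 and $\Sc=\{1,2\}$. Then
\begin{align}
H(G)+H(v)&\gtrsim H(u_{11}+u_{12},\,G)\label{eq:s1}\\
&\geq I(W_1;u_{11}+u_{12})+H(u_{12},G_2\cond W_1)\nonumber\\
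&\gtrsim nR_1+H(u_{12},G_2).\label{eq:s2}
\end{align}
Here \eqref{eq:s1} follows from \eqref{eq:G3}. Step \eqref{eq:s2} follows from \eqref{eq:fano} and from
\[
I(W_1;u_{12},G_2)\leq I(W_1;W_2,G_2)\leq H(G_2\cond W_2)\lesssim 0,
\]
which uses \eqref{eq:G1}. Interchanging users 1 and 2 gives
\begin{align}\label{eq:s3}
H(G)+H(v)\gtrsim nR_2+H(u_{21},G_1).
\end{align}
By \eqref{eq:G2}, $H(v\cond G)=H(v)+H(G\cond v)-H(G)\lesssim H(v)-H(G)$. Combining this with \eqref{eq:s2} and \eqref{eq:s3},
\begin{align*}
H(T)\leq H(u_{21},G_1)+H(u_{12},G_2)+H(v\cond G)\lesssim 3H(v)+H(G)-\rho .
\end{align*}
By \eqref{eq:G4} and \eqref{eq:half}, $H(G)\lesssim 2H(v)-H(u_{31})-H(u_{32})\lesssim 2H(v)-\frac12\rho$. Therefore
\begin{align}\label{eq:Tup}
H(T)\lesssim 5H(v)-\tfrac32\,\rho .
\end{align}

Together, \eqref{eq:Tlow} and \eqref{eq:Tup} give $5H(v)\gtrsim\frac{17}8\rho$, which is \eqref{eq:pair}.
\end{proof}

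For $K=3$, \eqref{eq:room} and \eqref{eq:pair} give $nR_k+\frac{17}{40}n(R_i+R_j)\lesssim nN\log P$. We divide by $n\log P$ and let $P\to\infty$ to obtain \eqref{eq:region}. This completes the proof of Theorem~\ref{thm:three}.

\section{Conclusion}

With outdated CSIT, transmit antennas can replace transmitter cooperation for two users but not for three or more. For every $K\geq3$ the MIMO IC has strictly fewer DoF than the corresponding BC, for all antenna numbers and all codes. For three users and $M\geq 3N$ the loss is small. It is between $0.9\%$ and $1.5\%$ of the broadcast DoF, and it disappears exactly when every two messages are available at a common transmitter.

The exact three-user sum DoF within the interval \eqref{eq:window} remains open. We also do not claim that the constant $1/60$ in \eqref{eq:K} is the best possible, since our argument obtains a loss from only two of the interferers at each receiver.

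\appendices

\section{Proof of the projection lemma}\label{app:proj}

In this appendix all conditioning is written out, and $c$ denotes constants that depend only on $K,M,N$. Let $P_t=\sum_k\EE\|\bs x_k[t]\|^2$. We prove Lemma~\ref{lm:proj} with
\begin{align}\label{eq:eps}
\epsilon_t=c\,\bigl(\log\log P+\log(1+P_t/P)\bigr).
\end{align}
By concavity and the power constraint, $\sum_t\log(1+P_t/P)\leq n\log(1+K)$. Hence $\sum_t\epsilon_t\lesssim0$.

Let $X$ stack the vectors $\bar{\bs x}_k[t]$, $k\in\Sc$. It has $D=M|\Sc|$ Gaussian-integer entries. Let $\bs H=[\bs H_{jk}[t]]_{k\in\Sc}\in\CC^{N\times D}$, and let $Z'$ consist of $Z$ and all the other channel matrices. Then $\bs H$ is independent of $(X,Z')$, and conditioning on $(Z,\Omega^n)$ is the same as conditioning on $(Z',\bs H)$. We have $v_{j,\Sc}[t]=\psi(\bs H,X)$ for a fixed function $\psi$, and each entry of $\psi(\bs H,x)$ is within $\sqrt2K$ of the corresponding entry of $\bs Hx$.

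\subsection{Choice of the level}

Write $x^{(s)}=\lfloor2^{-s}x\rfloor$. Call $x'$ an \emph{$s$-neighbor} of $x$ if all $2D$ real coordinates of $x'^{(s)}-x^{(s)}$ lie in $\{-1,0,1\}$. If $x'$ is not an $s$-neighbor of $x$, then $\|x-x'\|>2^s$. For $0\leq s<r$, define
\begin{align*}
p_s(x,z)&=\Pr\bigl(X^{(s)}=x^{(s)}\cond Z'=z\bigr),\\
q_s(x,z)&=\Pr\bigl(X\text{ is an $s$-neighbor of }x\cond Z'=z\bigr),
\end{align*}
and set $p_r=q_r=1$. Below, $p_s$ and $q_s$ without arguments are evaluated at $(X,Z')$, so that $p_s>0$ almost surely.

For $s<r$, the expectation of $q_s/p_s$ given $Z'=z$ is the sum of $q_s$ over the values of $X^{(s)}$ that have positive conditional probability. The probability of each value occurs at most $3^{2D}$ times in this sum. Therefore
\begin{align}\label{eq:ratio}
\EE[q_s/p_s]\leq 9^D,\qquad 0\leq s\leq r .
\end{align}
Let $L$ be the smallest $s\in\{0,\ldots,r\}$ that maximizes $4^{-Ns}p_s$. Then $L$ is a function of $(X,Z')$, and $V=(L,X^{(L)})$.

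\subsection{Proof of bound \eqref{eq:projA}}

Fix $x\neq x'$. If $\psi(\bs H,x)=\psi(\bs H,x')$, then every entry of $\bs H(x-x')$ has modulus at most $2\sqrt2K$. These $N$ entries are independent $\mathcal{CN}(0,\|x-x'\|^2)$ variables, so
\[
\Pr\bigl(\psi(\bs H,x)=\psi(\bs H,x')\bigr)\leq\bigl(8K^2/\|x-x'\|^2\bigr)^N .
\]
For any $x'$, let $s$ be the smallest index below $r$ for which $x'$ is an $s$-neighbor of $x$, and let $s=r$ if there is none. If $s\geq1$, then $\|x-x'\|>2^{s-1}$, so the collision probability is at most $c_1 4^{-Ns}$ with $c_1=(32K^2)^N$. The same bound is trivial if $s=0$. Grouping the points $x'$ by $s$ gives
\begin{align}\label{eq:coll}
\sum_{x'}\Pr(X=x'\cond Z'=z)\,\Pr\bigl(\psi(\bs H,x)=\psi(\bs H,x')\bigr)\leq c_1\sum_{s=0}^r4^{-Ns}q_s(x,z).
\end{align}
It follows that
\begin{align}
H(v_{j,\Sc}[t]\cond Z',\bs H)
&=\EE\Bigl[-\log\sum_{x'}\Pr(X=x'\cond Z')\,\mathbf 1\{\psi(\bs H,x')=\psi(\bs H,X)\}\Bigr]\nonumber\\
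&\geq\EE\Bigl[-\log\Bigl(c_1\sum_{s=0}^r4^{-Ns}q_s\Bigr)\Bigr]\label{eq:j1}\\
&\geq\EE\Bigl[-\log\Bigl(c_1\,4^{-NL}p_L\sum_{s=0}^r\frac{q_s}{p_s}\Bigr)\Bigr]\label{eq:j2}\\
&\geq\EE[-\log p_L]+2N\,\EE L-\log\bigl(c_1(r+1)9^D\bigr).\label{eq:j3}
\end{align}
Here \eqref{eq:j1} uses Jensen's inequality over $\bs H$ for fixed $(X,Z')$, together with \eqref{eq:coll}. Step \eqref{eq:j2} uses the definition of $L$, and \eqref{eq:j3} uses Jensen's inequality with \eqref{eq:ratio}.

To bound the entropy of $V$, assign to the pair $(s,w)$, given $Z'=z$, the probability
\[
\frac{\Pr(X^{(s)}=w\cond Z'=z)}{r+1}\quad\text{if }s<r,\qquad\qquad
\frac{\Pr(X^{(r)}=w)}{r+1}\quad\text{if }s=r .
\]
Entropy is at most cross entropy, so
\begin{align}\label{eq:cross}
H(V\cond Z',\bs H)\leq H(V\cond Z')\leq\log(r+1)+\EE[-\log p_L]+H(X^{(r)}).
\end{align}
Since $4^r\geq P$, each real coordinate of $X^{(r)}$ has second moment at most $2+2P_t/P$. Thus \eqref{eq:maxent} gives $H(X^{(r)})\leq c\,(1+\log(1+P_t/P))$. Now \eqref{eq:j3} and \eqref{eq:cross} imply \eqref{eq:projA}, with $\epsilon_t$ as in \eqref{eq:eps}.

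\subsection{Proof of bound \eqref{eq:projB}}

The variable $V$ determines $X$ to within distance $2^L\sqrt{2D}$. Let $\bs H'=[\bs H_{j'k}[t]]_{k\in\Sc}$. Given $(V,\Omega^n)$, each of the $N$ entries of $v_{j',\Sc'}[t]$ is a Gaussian integer in a known disc of radius $2^L\sqrt{2D}\,\|\bs H'\|+\sqrt2K$. Such a disc contains at most $c\,4^L(1+\|\bs H'\|^2)$ Gaussian integers. Hence
\[
H(v_{j',\Sc'}[t]\cond V,\Omega^n)\leq N\,\EE\log\bigl(c\,4^L(1+\|\bs H'\|^2)\bigr)\leq 2N\,\EE L+N\log\bigl(c(1+ND)\bigr).
\]
This proves \eqref{eq:projB} and completes the proof of Lemma~\ref{lm:proj}.

\section{Converse for the $K$-user case}\label{app:K}

Let $\bar R=\frac1K\sum_kR_k$. For $2\leq m\leq K-1$, let $\phi(m)$ be the average of $H(v_{j,\Sc})$ over all pairs $(j,\Sc)$ with $|\Sc|=m$ and $j\notin\Sc$. Averaging \eqref{eq:pair} and \eqref{eq:room} over the users gives
\begin{align}\label{eq:ends}
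\phi(2)\gtrsim\frac{17}{20}\,n\bar R,\qquad n\bar R+\phi(K-1)\lesssim nN\log P .
\end{align}
The following lemma connects these two bounds.

\begin{lemma}\label{lm:step}
For $3\leq m\leq K-1$, we have $\phi(m)\gtrsim\phi(m-1)+\dfrac{n\bar R}{m+1}$.
\end{lemma}
\begin{proof}
Take $\Sc$ of size $m$, $j\notin\Sc$ and $i\in\Sc$. Let $G$ be given by Lemma~\ref{lm:layer} for $(j,\Sc)$. Then
\begin{align*}
nR_i+H(v_{i,\Sc\setminus\{i\}})\lesssim H(v_{i,\Sc})
&\leq H(G)+H(v_{i,\Sc}\cond G)\\
&\lesssim(m+1)H(v_{j,\Sc})-\sum_{k\in\Sc}H(v_{j,\Sc\setminus\{k\}}).
\end{align*}
The first step uses \eqref{eq:peel} and \eqref{eq:fano}, and the last uses \eqref{eq:G3} and \eqref{eq:G4}.

Choose $(j,\Sc)$ uniformly, and then $i$ and $k$ uniformly in $\Sc$. Each of $(i,\Sc\setminus\{i\})$ and $(j,\Sc\setminus\{k\})$ is uniform over the pairs that define $\phi(m-1)$. Averaging therefore gives
\[
n\bar R+\phi(m-1)\lesssim(m+1)\phi(m)-m\,\phi(m-1),
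\]
which is the claim.
\end{proof}

By \eqref{eq:ends} and Lemma~\ref{lm:step},
\[
n\bar R\,\Bigl(1+\frac{17}{20}+\sum_{k=4}^K\frac1k\Bigr)\lesssim nN\log P .
\]
Since $\frac{17}{20}=\frac12+\frac13+\frac1{60}$, the factor in parentheses equals $\sigma_K+\frac1{60}$. We divide by $n\log P$ and let $P\to\infty$ to obtain Theorem~\ref{thm:K}.

\section{Proof for the message-sharing case}\label{app:share}

\subsection{Every two messages have a common transmitter}

The bound $\dsum\leq18N/11$ follows from \eqref{eq:perm}. We check that the three-user scheme of \cite{MAT} needs only pairwise sharing.

For each $i$, a transmitter holding $W_i$ sends three fresh blocks in each of two slots. Let $\bs s_{ji}\in\CC^{2N}$ be the observation of receiver~$j$ in these slots. Receiver~$i$ can decode once it knows $\bs s_{ji}$ for both $j\neq i$.

For each pair $\{i,j\}$, a transmitter holding both messages sends $\bs s_{ji}+\bs s_{ij}$ in one slot. Let $\bs o_k$ be the block observed in that slot by the third receiver~$k$. The same transmitter can rebuild $\bs o_k$ afterwards.

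Finally, $\bs o_1,\bs o_2,\bs o_3$ are sent simultaneously in two slots, from three disjoint groups of $N$ antennas. Each receiver knows one of these blocks and recovers the other two. Receiver~$i$ then finds $\bs s_{ji}+\bs s_{ij}$ for both $j\neq i$, and subtracts the known $\bs s_{ij}$.

Thus $18N$ symbols are delivered in $6+3+2=11$ slots. Noise and power are handled as in Section~\ref{sec:ach}.

\subsection{Two messages have no common transmitter}

Suppose that no transmitter holds both $W_1$ and $W_2$. Merge those that hold $W_1$ into transmitter~1 and all the others into transmitter~2. Add silent antennas so that the two have equal size, and add a silent transmitter~3. This increases $M$ and $P$ by at most constant factors.

Given $W_3$, the input of transmitter $k\in\{1,2\}$ depends only on $W_k$ and past channel matrices. Hence \eqref{eq:peel} and \eqref{eq:fano} for $\Sc\subseteq\{1,2\}$, Lemmas~\ref{lm:proj}--\ref{lm:sym}, and Proposition~\ref{pro:pair} for $(i,j,k)=(1,2,3)$ hold with the same proofs when every entropy is conditioned on $W_3$ as well as on $\Omega^n$. With $v=u_{31}+u_{32}$, this gives
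\[
H(v\cond W_3)\gtrsim\tfrac{17}{40}\,n(R_1+R_2).
\]
Now $v$ is the whole quantized signal at receiver~3. The proof of Lemma~\ref{lm:fano} therefore gives $nR_3\lesssim I(W_3;v)\lesssim nN\log P-H(v\cond W_3)$. Consequently,
\begin{align}\label{eq:sh1}
\tfrac{17}{40}(d_1+d_2)+d_3\leq N .
\end{align}
Averaging \eqref{eq:perm} over the orders $(1,2,3)$ and $(2,1,3)$ gives
\begin{align}\label{eq:sh2}
\tfrac34(d_1+d_2)+\tfrac13d_3\leq N .
\end{align}
Adding $\frac{50}{73}$ times \eqref{eq:sh1} to $\frac{69}{73}$ times \eqref{eq:sh2} yields $d_1+d_2+d_3\leq\frac{119}{73}N$. This proves Corollary~\ref{cor:share}.

\end{document}
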